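\documentclass[amsmath,amssymb,aps,pra]{revtex4}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Per}{\operatorname{Per}}

\begin{document}
\title{Digital Quantum Simulation of Linear and Nonlinear Optics\\ with One or Two Qubits per Photon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of qubits needed to reproduce the photon counts of an optical circuit can be made independent of its number of modes. Boson sampling with $n$ photons is simulated exactly on $n+\lceil\log_2 n\rceil$ qubits with $O(n^3\log n)$ gates, so that 50 photons fit in 56 qubits. For samplers that write their output sequentially, this memory is optimal up to an additive $O(\log n)$. Arbitrary squeezing and Bogoliubov transformations of the vacuum are simulated exactly, with no Fock-space cutoff, on $2n+O(\log n)$ qubits, where $n$ is the number of detected photons. Interferometers with $t$ Kerr gates take $2n+t+O(\log(n+t))$ qubits. The circuits rely on mid-circuit measurements and polynomial-time classical control.
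\end{abstract}

\maketitle

Counting photons at the output of an optical circuit is among the simplest tasks believed to be hard for classical computers. This is so for single-photon inputs \cite{AA} and for squeezed light \cite{GBS}, and the same statistics describe molecular vibronic spectra \cite{Huh} and the dynamical Casimir effect \cite{DCE}. It is natural to ask how large a qubit processor must be to reproduce them.

Sab\'in \cite{Sabin} digitalized beam splitters, squeezers and Kerr terms by means of a unary mapping, which takes $M(n+1)$ qubits for $n$ photons in $M$ modes. He estimated that a post-classical boson sampler, with $n\simeq 20$--$50$ and $M=n^2$, would need $10^4$--$10^5$ qubits. Binary and Gray codes \cite{AA,Sawaya,Czelusta} and quadrature encodings \cite{Lu,Stroeks} are more compact, but they still assign a register to each mode. Logarithmic depth has recently been achieved, with a width polynomial in $M$ \cite{Oh}. First quantization \cite{Moylett} needs $n\lceil\log_2M\rceil$ data qubits. No encoding of the full output space can go much further, because that space has dimension $\binom{M+n-1}{n}\geq(M/n)^n$. Generic qubit reuse \cite{Schon,DeCross} can help when few input modes are occupied. It leaves the Fock space of those modes to be stored, which takes about $2n$ qubits for single photons and grows with the number of sources for squeezed light.

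In this work we obtain the following results.
\begin{enumerate}
\item[(A)] Boson sampling with any interferometer can be simulated exactly on $n+\lceil\log_2n\rceil$ qubits, work qubits included, with $O(n^3\log n)$ gates. With $n+o(n)$ qubits, $n\min(M,n^2)\,\mathrm{polylog}(n)$ gates suffice.
\item[(B)] For almost every interferometer with $M\geq2n^2$, an exact sampler that writes its output mode by mode, or photon by photon in random order, needs at least $n-\frac12\log_2(2n+2)$ qubits and bits of memory in total.
\item[(C)] The photon counts of any $M$-mode Gaussian state can be sampled exactly. A run that returns $n$ photons in $c\leq n$ distinct modes uses $n+c+O(\log(n+2))$ qubits and $O(M(n+2)^5)$ gates, whatever the number and strength of the squeezers.
\item[(D)] Boson sampling with $t$ Kerr gates can be simulated exactly, in polynomial time, on $2n+t+O(\log(n+t))$ qubits. For fixed $t$, $n+O(\log n)$ qubits and polynomial expected time suffice.
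\end{enumerate}
Table~\ref{tab} shows the gain in the regime considered in Ref.~\cite{Sabin}.

\begin{table}[h]
\begin{tabular}{llrr}
\hline
Method & Qubits & $\;n=20$ & $\;n=50$\\
\hline
Unary \cite{Sabin} & $M(n+1)$ & 8400 & 127500\\
Binary or Gray & $M\lceil\log_2(n+1)\rceil$ & 2000 & 15000\\
First quantization & $n\lceil\log_2M\rceil$ & 180 & 600\\
Best encoding of the output space & $\lceil\log_2\binom{M+n-1}{n}\rceil$ & 113 & 351\\
Best encoding with generic reuse & $\lceil\log_2\binom{2n}{n}\rceil$ & 38 & 97\\
This work & $n+\lceil\log_2n\rceil$ & 25 & 56\\
Memory bound, Eq.~(\ref{lower}) & $\lceil\log_2\binom{n}{n/2}\rceil$ & 18 & 47\\
\hline
\end{tabular}
\caption{Qubits for boson sampling with $M=n^2$. Work qubits are omitted in the first five rows.}
\label{tab}
\end{table}

We build on two earlier observations. Van Regemortel \emph{et al.} \cite{VR} showed that the clicks of $n$ decaying two-level emitters, monitored through an optical network, follow the boson sampling distribution. For (A) we replace the decay, the network and the detectors by an exact circuit whose size does not depend on $M$. It is also known that photon counting on a pure Gaussian state heralds a Gaussian unitary applied to a finite superposition of Fock states, called the core \cite{Su,Chabaud,Motamedi}. For (C) we show how to update the core coherently on qubits, in such a way that detectors that do not click consume no space.

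We first collect the tools and then apply them to each family of circuits.

\section{Digitalization with Qubit Reuse}

\subsection{Gate Decompositions}

Our circuits consist of CNOTs between any two qubits, arbitrary single-qubit gates, measurements and resets. A randomized classical controller chooses the gates from the previous outcomes, using a polynomial number of real arithmetic operations. As usual, ``exact'' refers to ideal gates and ideal arithmetic.

We use three known decompositions, none of which needs ancillas.
\begin{itemize}
\item Any unitary on $q$ qubits is a product of $O(4^q)$ gates \cite{SBM}.
\item A single-qubit gate with $q$ controls is a product of $O(q^2)$ gates \cite{Barenco}.
\item Let $\Pi$ be a projector and $\ket u$ a state with $a=\bra u\Pi\ket u>0$. An alternating product of $O(a^{-1/2})$ operators $e^{i\varphi\Pi}$ and $e^{i\varphi'\ket u\bra u}$, with angles depending only on $a$, gives
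\begin{equation}\label{aa}
\ket u\mapsto e^{i\eta}\,\Pi\ket u/\sqrt a .
\end{equation}
This is exact amplitude amplification \cite{BHMT,Long}. The evolution stays in the plane spanned by $\Pi\ket u$ and $(1-\Pi)\ket u$, so $\eta$ also depends only on $a$.
\end{itemize}

\subsection{Generalized Measurements}\label{meas}

Consider Kraus operators $K_j$ on a space of dimension $D$, with $\sum_jK_j^\dagger K_j=1$. One ancilla is enough to implement them \cite{LV,AO}. For a set $J$ of outcomes, let $E_J=\sum_{j\in J}K_j^\dagger K_j$. If $J$ is split into $J_0$ and $J_1$, the map
\begin{equation}\label{split}
E_J^{1/2}\ket\psi\ket0\mapsto E_{J_0}^{1/2}\ket\psi\ket0+E_{J_1}^{1/2}\ket\psi\ket1
\end{equation}
extends to a unitary, because both sides are linear in $\ket\psi$ and have the same norm. We start from the set of all outcomes, apply Eq.~(\ref{split}), measure and reset the ancilla, and continue with the selected subset. Each split costs $O(D^2)$ gates. When a single outcome $j$ remains, we apply the isometry $E_{\{j\}}^{1/2}\ket\psi\mapsto K_j\ket\psi$. By linearity, the procedure is also valid for a register entangled with other qubits.

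A finite number of outcomes can always be reduced to $D^2$ by classical randomness \cite{DAriano}. Give each nonzero $K_j$ the weight $w_j=1$. While more than $D^2$ weights are positive, there is a nonzero real vector $\delta$, supported on them, with $\sum_j\delta_jK_j^\dagger K_j=0$. Taking the trace shows that $\delta$ has entries of both signs. Let $\lambda_\pm>0$ be the largest numbers with $w\pm\lambda_\pm\delta\geq0$, and replace $w$ by $w\pm\lambda_\pm\delta$ with probability $\lambda_\mp/(\lambda_++\lambda_-)$. This sets at least one weight to zero and preserves both $\sum_jw_jK_j^\dagger K_j=1$ and the mean of $w$.

We then measure with the operators $\sqrt{w_j}K_j$. Averaged over $w$, outcome $j$ acts as $\rho\mapsto K_j\rho K_j^\dagger$, as required. With balanced splits the cost is $O(D^2\log D)$ gates, provided that the output space is no larger than the input space.

\subsection{Mapping a Few Modes to Qubits}\label{map}

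Let $\mathcal F(r,d)$ be the space of $r$ modes with at most $d$ photons in total. We store it in $L=r+d$ qubits by the stars-and-bars rule
\begin{equation}\label{bars}
\ket{x_1,\dots,x_r}\leftrightarrow\ket{1^{x_1}0\;1^{x_2}0\cdots1^{x_r}0\;0^{\,d-\sum_ix_i}} .
\end{equation}
Raising $d$ by one, or adding an empty last mode, appends a qubit in $\ket0$. An empty first or last mode is removed by discarding the first or last qubit.

To act on mode $i$, we move $x_i$ into a binary counter. First we compute the position $p$ at which its block starts. To do so, we set $p=1$ and scan the string while counting zeros, incrementing $p$ before each bit if fewer than $i-1$ zeros have been seen. A second scan erases the count of zeros. Then, for $\tau=1,\dots,d$:
\begin{itemize}
\item Copy the bit at position $p$ to a flag qubit.
\item If the flag is set, flip that bit, rotate positions $p,\dots,L$ one place to the left, and increment the counter.
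\item Flip the flag if the counter equals $\tau$.
\end{itemize}
The flag is set precisely when $\tau\leq x_i$, and after the second step the counter reads $\min(\tau,x_i)$. The third step therefore clears the flag. At the end, the counter holds $x_i$ and mode $i$ of the string is empty. The bits before $p$ are unchanged, so $p$ can be uncomputed. Each round consists of $O(L)$ small gates conditioned on comparisons of $p$ with constants. The whole transfer takes $O(L^2\log^2L)$ gates and $O(\log L)$ work qubits.

A beam splitter is now applied exactly by transferring two modes, acting with a unitary on the counters, of dimension $O(L^2)$, and reversing the transfers. This costs $O(L^4)$ gates. Any superposition of the $r$ modes can be rotated onto a chosen mode by $r-1$ beam splitters.

\section{Applications}

\subsection{Boson Sampling}\label{bs}

Let $n\geq2$ photons enter an interferometer, one per input mode, so that $a_i^\dagger\mapsto\sum_jV_{ji}a_j^\dagger$ for an $M\times n$ matrix with $V^\dagger V=1$. Listed in uniformly random order, their output modes $\mathbf j=(j_1,\dots,j_n)$ have the distribution \cite{AA,CC}
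\begin{equation}\label{target}
P(\mathbf j)=|\Per V_{\mathbf j}|^2/n!\,,
\end{equation}
where $V_{\mathbf j}$ consists of rows $j_1,\dots,j_n$ of $V$. A pattern of counts $(s_1,\dots,s_M)$ corresponds to $n!/\prod_js_j!$ such lists.

We use $n$ source qubits, initially in $\ket{1\cdots1}$, and an index register of $\ell=\lceil\log_2n\rceil$ qubits with basis $\ket1,\dots,\ket{2^\ell}$. Each round removes one excitation from the sources and returns one label $j$. At the start of a round the sources have a known Hamming weight $k$.

The first half of the round extracts a photon. We prepare the index register in the uniform superposition $\ket u$ and define
\begin{equation}
\Pi=\sum_{i=1}^n\sigma_i^\dagger\sigma_i\otimes\ket i\bra i ,
\end{equation}
where $\sigma_i=\ket0\bra1$ acts on source $i$. For each source string of weight $k$, $\Pi$ acts on the index register as a projector with $a=k/2^\ell$. Since $a$ is the same for all these strings, Eq.~(\ref{aa}) holds for all of them with the same angles and the same phase. After applying it, we flip source $i$ conditioned on the index being $i$, for every $i$. Up to a global phase, any state of weight $k$ has become
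\begin{equation}\label{extract}
\ket\psi\mapsto\frac1{\sqrt k}\sum_{i=1}^n\sigma_i\ket\psi\otimes\ket i .
\end{equation}
The operator $e^{i\varphi\Pi}$ and the final flips each consist of $n$ gates with $\ell$ controls. Extraction thus costs $O(n\ell^2\sqrt{n/k})$ gates, and $O(n^2\ell^2)$ over all rounds.

The second half detects the photon. The bras $\bra{v_j}=\sum_iV_{ji}\bra i$ satisfy $\sum_j\ket{v_j}\bra{v_j}=V^\dagger V=1$. They are therefore Kraus operators on a space of dimension $n$. We implement them as in Sec.~\ref{meas}, with fresh random weights, using $O(n^2\log n)$ gates and leaving the index register blank.

The ancilla for this measurement can be borrowed from the sources, whose weight is now $k-1$. CNOTs from the first $n-1$ sources onto the last one leave it unentangled, in the state $\ket{(k-1)\bmod2}$. We use it as the ancilla, restore its value and undo the CNOTs.

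A round with outcome $j$ therefore applies $L_j/\sqrt k$ to the sources, where $L_j=\sum_iV_{ji}\sigma_i$ are the jump operators of Ref.~\cite{VR}. Since the $\sigma_i$ commute and $\sigma_i^2=0$, the $n$ rounds give
\begin{equation}\label{perm}
\frac{L_{j_n}\cdots L_{j_1}}{\sqrt{n!}}\ket{1\cdots1}=\frac{\Per V_{\mathbf j}}{\sqrt{n!}}\ket{0\cdots0}.
\end{equation}
The squared norm is Eq.~(\ref{target}), collisions included. We have used $n+\lceil\log_2n\rceil$ qubits and $O(n^3\log n)$ gates, which proves the first part of (A).

Losses add unobserved rows to $V$. Partially distinguishable photons with internal states $\xi_i$ are described by the isometry $V_{(j,\alpha),i}=V_{ji}\,\xi_{i\alpha}$. Both effects only change the number of rows, so the same qubit and gate bounds apply.

\subsection{Sharing the Interferometer among Photons}

A generic $V$ is a network of $\Theta(nM)$ beam splitters. For $M\gg n^2\log n$ the circuit above already has fewer gates than the network has elements. For $M\leq n^2$, we can match that number up to logarithmic factors by detecting $b\leq n$ photons at a time. The idea is related to parallel table look-up by sorting \cite{Beals} and to the mass production of unitaries \cite{Kretschmer}.

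We apply Eq.~(\ref{extract}) $b$ times, into $b$ registers of $\mu=\lceil\log_2M\rceil$ qubits. On each register we apply a unitary $\tilde V$ whose first $n$ columns are those of $V$, padded with zeros, and measure in the computational basis. Outcome $j$ applies $\bra{v_j}$, so Eq.~(\ref{perm}) still holds.

By the Householder decomposition, $\tilde V$ can be chosen as a product of $n$ reflections and a diagonal unitary. Each reflection is a diagonal unitary conjugated by a state preparation. A state preparation consists of $\mu$ uniformly controlled $y$ rotations and a diagonal unitary \cite{SBM}, and each such rotation is diagonal up to single-qubit gates. Hence $\tilde V$ is a product of $O(n\log n)$ single-qubit gates and diagonal unitaries $\Delta=\mathrm{diag}(e^{i\theta_j})$.

The operator $\Delta^{\otimes b}$ multiplies a basis state by $\exp(i\sum_j\theta_jh_j)$, where $h_j$ is the number of registers holding $j$. We compute the $h_j$ for a window of $b$ consecutive values of $j$ as follows. Add $b+1$ markers at the half-integers delimiting these values, sort the $2b+1$ items, and tag each item with its position. Then sort again to bring the markers to the front, in order. The tags of consecutive markers differ by $h_j+1$.

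With Batcher's network of $O(b\log^2b)$ comparators \cite{Batcher}, this computation takes $O(b\log^3n)$ reversible gates and work qubits. We apply the phases by single-qubit rotations on the bits of the $h_j$, uncompute, and move to the next of the $O(M/b)$ windows. Thus $\Delta^{\otimes b}$ costs $O(M\log^3n)$ gates, and $\tilde V^{\otimes b}$ costs $O(nM\log^4n)$.

Taking $b=\lceil n/\log^4n\rceil$ gives $O(\log^4n)$ batches, $n+O(n/\log n)$ qubits and $O(nM\log^8n)$ gates. Together with Sec.~\ref{bs} for $M>n^2$, this completes the proof of (A).

\subsection{Memory Lower Bound}

Consider any device that writes $\mathbf j$ on a write-only tape, with distribution (\ref{target}). Suppose that it retains $q$ qubits and $\nu$ classical bits after writing $\mathbf x=(j_1,\dots,j_k)$, and call the remaining labels $\mathbf y$. Then $P(\mathbf x,\mathbf y)=\mathrm{tr}(\rho_{\mathbf x}F_{\mathbf y})$, where $\rho_{\mathbf x}$ is the unnormalized state of the memory and $F_{\mathbf y}$ is a measurement operator. The $\rho_{\mathbf x}$ lie in a space of dimension $2^\nu4^q$. This number bounds the rank of the matrix $P(\mathbf x,\mathbf y)$, as is standard in the generation of correlations \cite{Jain}.

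We now compute this rank. A Haar-random $V$ can be written as $X(X^\dagger X)^{-1/2}$, where $X$ has independent complex Gaussian entries. Outer products of vectors with themselves span all $n\times n$ matrices. The determinant that tests the linear independence of $n^2$ of them is therefore a nonzero polynomial. It follows that the outer products of any $n^2$ rows of $X$ are almost surely independent, and the invertible factor preserves this. So for almost every $V$, any $n^2$ of the operators $\ket{v_j}\bra{v_j}$ form a basis.

Let $M\geq n^2$, and write $V_{\mathbf x,S}$ for the submatrix with rows $\mathbf x$ and columns $S$. The Laplace expansion of the permanent gives
\begin{equation}\label{laplace}
n!\,P(\mathbf x,\mathbf y)=\sum_{|S|=|S'|=k}C_{\mathbf x}(S,S')\,C_{\mathbf y}(S^c,S'^c),\qquad
C_{\mathbf x}(S,S')=\Per V_{\mathbf x,S}\;\overline{\Per V_{\mathbf x,S'}} .
\end{equation}
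The vector $C_{\mathbf x}$ is multilinear in the $k$ matrices $(V_{x_\tau i}\overline{V_{x_\tau i'}})_{i,i'}$, each of which ranges over a spanning set. The span of the $C_{\mathbf x}$ therefore contains the vector obtained by substituting matrix units with indices $(i_\tau,i'_\tau)$. If the $i_\tau$ enumerate a set $S_0$ and the $i'_\tau$ enumerate a set $S_0'$, that vector is $1$ at $(S_0,S_0')$ and $0$ elsewhere. The same argument applies to $C_{\mathbf y}$. Both factors in Eq.~(\ref{laplace}) thus have full rank, and $P$ has rank $\binom nk^2$. For $k=\lfloor n/2\rfloor$,
\begin{equation}\label{lower}
q+\frac\nu2\;\geq\;\log_2\binom{n}{\lfloor n/2\rfloor}\;\geq\;n-\frac12\log_2(2n+2).
\end{equation}

Suppose instead that the device writes the counts $s_j$ in any fixed order of the modes, and that $M\geq2n^2$. We cut after $\lfloor M/2\rfloor$ modes and keep the patterns with $k$ photons before the cut. Up to repeating and rescaling rows and columns, their probabilities form the matrix (\ref{laplace}), with $\mathbf x$ and $\mathbf y$ restricted to the two halves. Each half has at least $n^2$ modes, so Eq.~(\ref{lower}) follows again. This proves (B). The dimension $\binom nk$ cannot be improved: after $k$ rounds, the protocol of Sec.~\ref{bs} retains only a state of weight $n-k$.

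Classical memory has to be counted in such a bound, since a classical computer with unlimited resources needs no qubits. If the controller is only restricted to polynomial time, we have no proof of optimality, but there is an obstacle to large improvements. A sampler with $q$ qubits and polynomially many gates can be simulated classically in time $2^q\,\mathrm{poly}(n,M)$. Boson sampling reduces to polynomially many permanents of order at most $n$ \cite{CC}, whose cost has recently been lowered from $2^n$ to $1.9845^n\approx2^{0.989n}$, up to polynomial factors \cite{Curticapean,Perm}. A sampler with $0.98n$ qubits would improve on the best worst-case classical algorithm known to us.

\subsection{Squeezing and Bogoliubov Transformations}\label{gauss}

Squeezed sources have unbounded occupations and call for a different method. We measure the modes one at a time, keeping the state of the unmeasured modes in the form
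\begin{equation}\label{frame}
G\,\big(\ket\phi\otimes\ket{\mathrm{vac}}\big),\qquad\ket\phi\in\mathcal F(r,d).
\end{equation}
Here $G$ is a Gaussian unitary, that is, a Bogoliubov transformation with a displacement. The controller stores $G$, and the qubits store only the core $\ket\phi$, through Eq.~(\ref{bars}). Whenever fewer than two vacuum modes are left in Eq.~(\ref{frame}), we add fictitious empty modes that are never measured.

We use the Bargmann representation, $a_i^\dagger=z_i$ and $a_i=\partial_i$. The pure Gaussian states are then the multiples of $e^{Q}$, where $Q=\frac12z^TBz+\zeta\cdot z$ with $B$ symmetric and $\|B\|<1$. For a space $A$ of linear forms in $z$, let $\mathcal P(A,d)$ be the polynomials of degree at most $d$ in the elements of $A$. We need two rules.

\emph{Rule 1.} If a Gaussian unitary $T$ maps $e^Q$ to a multiple of $e^{Q'}$, then it maps $\mathcal P(A,d)e^Q$ into $\mathcal P(A',d)e^{Q'}$ for a space $A'$ with $\dim A'\leq\dim A$. To see this, take $f\in A$ and write $TfT^\dagger=u\cdot z+v\cdot\partial+\text{const}$. For any polynomial $p$,
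\begin{equation}\label{rule}
TfT^\dagger\,\big(p\,e^{Q'}\big)=\big[(f'+\text{const})\,p+v\cdot\partial p\big]e^{Q'},\qquad f'=u\cdot z+v^TB'z .
\end{equation}
The map $f\mapsto f'$ is linear, and we let $A'$ be its image. The bracket sends $\mathcal P(A',m)$ into $\mathcal P(A',m+1)$, so the rule follows by induction on the degree.

\emph{Rule 2.} Projecting mode 1 onto $s$ photons means applying $\partial_1^s/\sqrt{s!}$ and setting $z_1=0$. This turns $p\,e^Q$ into $p'e^{Q|_{z_1=0}}$ with $\deg p'\leq\deg p+s$. The new exponential is a Gaussian state that does not depend on $s$. For $s=0$ we simply have $p'=p|_{z_1=0}$, so the number of linear forms does not grow.

The first unmeasured mode is now measured in four steps.

\emph{(i) Localization.} We have $G^\dagger a_1G=\alpha\cdot a+\beta\cdot a^\dagger+\gamma$, which involves only the two mode vectors $\alpha$ and $\beta^*$. A passive unitary on the vacuum modes leaves $\ket\phi\otimes\ket{\mathrm{vac}}$ invariant and can be absorbed in $G$. We choose it so that both vectors are supported on the first $r+2$ modes, and append two empty modes to the register. A product $W$ of $2r+1$ beam splitters then rotates both vectors into modes 1 and 2. We apply $W$ to the register and replace $G$ by $GW^\dagger$. The state is unchanged, and $\tilde a=G^\dagger a_1G$ now acts only on modes 1 and 2.

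\emph{(ii) Factorization.} Since $[\tilde a,\tilde a^\dagger]=1$, the two quadratures of $\tilde a$ can be completed to a symplectic basis for these two modes. Hence there is a two-mode Gaussian unitary $T$ with $T^\dagger a_1T=\tilde a$. The operator $GT^\dagger$ commutes with $a_1$ and $a_1^\dagger$, so
\begin{equation}
G=(1\otimes G')\,T,
\end{equation}
where the Gaussian unitary $G'$ does not act on mode 1.

\emph{(iii) Detection.} Write $T\ket{0,0}\propto e^{Q(z_1,z_2)}$, and choose a Gaussian unitary $Z$ on mode 2 with $Z\ket0\propto e^{Q(0,z_2)}$. Define
\begin{equation}\label{kraus}
K_s=Z^\dagger\,\bra s_1\,T,\qquad\sum_{s\geq0}K_s^\dagger K_s=1 .
\end{equation}
If $\ket{\phi'}$ is the content of the register after step (i), the unnormalized state after counting $s$ photons is $G'Z\,(K_s\ket{\phi'}\otimes\ket{\mathrm{vac}})$. By the two rules, $K_s$ maps $\mathcal F(2,m)$ into $\mathcal F(1,m+s)$ for every $m$. Therefore $K_s\ket{\phi'}\in\mathcal F(r+1,d+s)$, and we recover the form (\ref{frame}) with $G'Z$ in place of $G$.

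Although $T$ produces unbounded occupations, each $K_s$ restricted to $\mathcal F(2,d)$ is a finite matrix. The controller obtains it from Eq.~(\ref{rule}) and Rule 2 by manipulating polynomials in two variables. We transfer modes 1 and 2 to counters and apply Eq.~(\ref{split}) to the successive questions ``$s=0$?'', ``$s=1$?'', and so on. The operators needed are finite sums, because $E_{\{s,s+1,\dots\}}=1-\sum_{s'<s}K_{s'}^\dagger K_{s'}$. Once $s$ is found, we raise $d$ to $d+s$ and apply the final isometry, with its output in the second counter. We return that counter to the string and discard the empty first mode.

\emph{(iv) Compression.} So far each detector adds one mode to the core, which would lead to $\Omega(M)$ qubits. When $s=0$ this mode can be removed. Indeed, $\ket{\phi'}$ belongs to $\mathcal P(A,d)$, where $A$ is the $r$-dimensional image under $W$ of the original core modes. We apply Rule 1 to $T$, Rule 2 with $s=0$, and Rule 1 to $Z^\dagger$. This gives $K_0\ket{\phi'}\in\mathcal P(A'',d)$ with $\dim A''\leq r$. The space $A''$ is found by linear algebra and does not depend on $\ket\phi$. Some known superposition of the $r+1$ modes is therefore orthogonal to $A''$, and it is empty. We rotate it onto the last mode with $r$ beam splitters, compensate in $G$, and discard it.

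In summary, $d$ grows by the number of photons counted, and $r$ grows by one only when a detector clicks. Starting from a core in $\mathcal F(r_0,d_0)$, a run with $n$ photons in $c$ detectors never has a string longer than
\begin{equation}\label{count}
R=r_0+d_0+n+c+2 .
\end{equation}
It uses $R+O(\log R)$ qubits. Each mode requires $O(R)$ beam splitters and questions, at $O(R^4)$ gates each, for a total of $O(MR^5)$.

Pure Gaussian states have $r_0=d_0=0$. By Williamson's theorem, a mixed Gaussian state is a pure one with a random Gaussian displacement (see, e.g., Ref.~\cite{Quesada}), which the controller can draw beforehand. This proves (C), and shows that photons lost from a Gaussian circuit cost no qubits. A processor of fixed size $2n_{\max}+O(\log n_{\max})$ completes every run with $n\leq n_{\max}$, so its total variation error is at most $\Pr(n>n_{\max})$. In particular, multimode Casimir radiation and harmonic vibronic spectra can be sampled at any squeezing.

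\subsection{Kerr Nonlinearities}

Finally, let $n$ single photons pass through arbitrary interferometers interleaved with $t$ single-mode gates $e^{if(a_j^\dagger a_j)}$, for real functions $f$. Kerr gates, and the anharmonic molecular terms of Ref.~\cite{Sabin}, correspond to quadratic $f$. A few non-Gaussian gates are known to involve only a few effective modes \cite{Mele,Wei}, and this combines directly with our readout.

We start from Eq.~(\ref{frame}) with $r=d=n$. Interferometers only update $G$, which remains passive. For a nonlinear gate on mode $j$, we apply step (i) to $G^\dagger a_jG$. Now $\beta=0$ and $\gamma=0$, so one new mode suffices and $G^\dagger a_jG$ becomes $a_1$. The gate is then a diagonal unitary on the counter of mode 1. After all $t$ gates, $r=n+t$ and $d=n$.

For the readout of each mode we likewise append one mode, localize, measure the counter of mode 1, and discard that mode. This leaves $r$ unchanged. The simulation is exact and uses $2n+t+O(\log(n+t))$ qubits and $O((M+t)(n+t)^5)$ gates. If an active Bogoliubov transformation precedes the detectors, Eq.~(\ref{count}) applies instead, with the core just prepared as the initial one.

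For fixed $t$ we can return to one qubit per photon, by a linear combination of unitaries \cite{CW}. On occupations $x=0,\dots,n$, the discrete Fourier transform gives
\begin{equation}
e^{if(x)}=\sum_{h=0}^ng_h\,e^{2\pi ihx/(n+1)},\qquad\sum_h|g_h|^2=1 ,
\end{equation}
and each exponential on the right is a phase shifter. The whole circuit is thus a combination of $N=(n+1)^t$ interferometers $V(\mathbf h)$, with coefficients satisfying $\sum_{\mathbf h}|g_{\mathbf h}|^2=1$.

We prepare a control register in $\sum_{\mathbf h}g_{\mathbf h}\ket{\mathbf h}$ and run Sec.~\ref{bs} with the Kraus operators $\sum_{\mathbf h}\ket{\mathbf h}\bra{\mathbf h}\otimes\bra{v_j(\mathbf h)}$, which act on a space of dimension $nN$. We accept the run if the control is finally found in the uniform superposition. By Eq.~(\ref{perm}), the probability of obtaining $\mathbf j$ and accepting is
\begin{equation}
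\frac1N\cdot\frac1{n!}\Big|\sum_{\mathbf h}g_{\mathbf h}\Per V_{\mathbf j}(\mathbf h)\Big|^2 ,
\end{equation}
which is $1/N$ times the probability in the nonlinear circuit. Accepted samples are therefore exact, and each takes $N$ runs on average. The number of qubits is $n+\lceil\log_2n\rceil+\lceil t\log_2(n+1)\rceil$, which completes the proof of (D).

\section{Conclusions}

Sampling the output of an optical circuit takes far fewer qubits than storing its output state. One qubit per photon, plus a logarithmic index register, reproduces boson sampling exactly in any number of modes, and sequential samplers cannot use substantially less memory. Two qubits per detected photon cover all Gaussian states, and each Kerr gate in an interferometer adds one qubit to a count of two per photon. The $10^4$--$10^5$ qubits estimated in Ref.~\cite{Sabin} for post-classical boson sampling become 25--56.

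The circuits are deep and adaptive, and we have not analyzed their sensitivity to noise. The lower bound concerns exact sampling with a prescribed output order, and it counts classical memory. It remains open whether it extends to approximate sampling, and whether the factor of two for squeezed light can be removed.

\begin{thebibliography}{99}
\bibitem{AA} S. Aaronson and A. Arkhipov, Theory Comput. \textbf{9}, 143 (2013).
\bibitem{GBS} C. S. Hamilton \emph{et al.}, Phys. Rev. Lett. \textbf{119}, 170501 (2017).
\bibitem{Huh} J. Huh \emph{et al.}, Nat. Photonics \textbf{9}, 615 (2015).
\bibitem{DCE} C. M. Wilson \emph{et al.}, Nature \textbf{479}, 376 (2011).
\bibitem{Sabin} C. Sab\'in, \emph{Digital quantum simulation of linear and nonlinear optical elements}, arXiv:1909.04408.
\bibitem{Sawaya} N. P. D. Sawaya \emph{et al.}, npj Quantum Inf. \textbf{6}, 49 (2020).
\bibitem{Czelusta} G. Czelusta, M. Markiewicz, J. Mielczarek, and A. Miroszewski, arXiv:2610.28349.
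\bibitem{Lu} X. Lu, B. N. Bakalov, and Y. Liu, arXiv:2603.09233.
\bibitem{Stroeks} M. Stroeks, J. Mackeprang, Y. Herasymenko, and B. Terhal, arXiv:2610.29762.
\bibitem{Oh} C. Oh, arXiv:2609.18907.
\bibitem{Moylett} A. E. Moylett and P. S. Turner, Phys. Rev. A \textbf{97}, 062329 (2018).
\bibitem{Schon} C. Sch\"on, E. Solano, F. Verstraete, J. I. Cirac, and M. M. Wolf, Phys. Rev. Lett. \textbf{95}, 110503 (2005).
\bibitem{DeCross} M. DeCross, E. Chertkov, M. Kohagen, and M. Foss-Feig, Phys. Rev. X \textbf{13}, 041057 (2023).
\bibitem{VR} M. Van Regemortel \emph{et al.}, \emph{Monitoring-induced entanglement entropy and sampling complexity}, arXiv:2201.12672.
\bibitem{Su} D. Su, C. R. Myers, and K. K. Sabapathy, Phys. Rev. A \textbf{100}, 052301 (2019).
\bibitem{Chabaud} U. Chabaud, G. Ferrini, F. Grosshans, and D. Markham, arXiv:2010.14363.
\bibitem{Motamedi} A. Motamedi \emph{et al.}, \emph{The stellar decomposition of Gaussian quantum states}, arXiv:2504.10455.
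\bibitem{SBM} V. V. Shende, S. S. Bullock, and I. L. Markov, IEEE Trans. Comput.-Aided Des. \textbf{25}, 1000 (2006).
\bibitem{Barenco} A. Barenco \emph{et al.}, Phys. Rev. A \textbf{52}, 3457 (1995).
\bibitem{BHMT} G. Brassard, P. H\o yer, M. Mosca, and A. Tapp, Contemp. Math. \textbf{305}, 53 (2002).
\bibitem{Long} G. L. Long, Phys. Rev. A \textbf{64}, 022307 (2001).
\bibitem{LV} S. Lloyd and L. Viola, Phys. Rev. A \textbf{65}, 010101 (2001).
\bibitem{AO} E. Andersson and D. K. L. Oi, Phys. Rev. A \textbf{77}, 052104 (2008).
\bibitem{DAriano} G. M. D'Ariano, P. Lo Presti, and P. Perinotti, J. Phys. A \textbf{38}, 5979 (2005).
\bibitem{CC} P. Clifford and R. Clifford, Proc. SODA 2018, p. 146.
\bibitem{Beals} R. Beals \emph{et al.}, Proc. R. Soc. A \textbf{469}, 20120686 (2013).
\bibitem{Kretschmer} W. Kretschmer, \emph{Quantum mass production theorems}, Proc. TQC 2023.
\bibitem{Batcher} K. E. Batcher, Proc. AFIPS Spring Joint Comput. Conf. \textbf{32}, 307 (1968).
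\bibitem{Jain} R. Jain, Y. Shi, Z. Wei, and S. Zhang, IEEE Trans. Inf. Theory \textbf{59}, 5171 (2013).
\bibitem{Curticapean} R. Curticapean, arXiv:2611.03636.
\bibitem{Perm} \emph{An $O^*(1.9845^n)$ algorithm for the permanent over commutative rings}, arXiv:2612.20782.
\bibitem{Quesada} N. Quesada \emph{et al.}, PRX Quantum \textbf{3}, 010306 (2022).
\bibitem{Mele} F. A. Mele \emph{et al.}, \emph{Learning quantum states of continuous variable systems}, arXiv:2405.01431.
\bibitem{Wei} F. Wei, Z. Liu, and Z.-W. Liu, arXiv:2611.36465.
\bibitem{CW} A. M. Childs and N. Wiebe, Quantum Inf. Comput. \textbf{12}, 901 (2012).
\end{thebibliography}

\end{document}
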